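\documentclass{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\aas}{a.a.s.}

\title{Extremal induced trees in random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study vertex sets that induce trees in random regular graphs, and use them to determine two graph parameters exactly. We show that with high probability the decycling number of a random $4$-regular graph on $n$ vertices is $\lfloor n/3\rfloor+1$. This answers a question of Bau, Wormald and Zhou from 2002. We also show that with high probability a random cubic graph has a spanning tree with no vertex of degree $2$, so its connected domination number is $n/2-1$. The best earlier upper bound known to us was $0.5409n$. Both proofs sum over the degree sequences of induced subgraphs, objects also studied by Southwell and Wormald. We do this for two vertex sets at once, which gives exact formulas for the second moments. Finally, a short separate argument disproves two conjectures of Guggiola and Semerjian on destroying the $3$-core.
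\end{abstract}

\section{Introduction}

Random regular graphs are a basic model of a typical graph of bounded degree. We write $\G(n,d)$ for a graph chosen uniformly from the $d$-regular graphs on $[n]$. Many graph parameters satisfy a bound that comes from counting edges and holds for every $d$-regular graph. It can be hard to decide whether $\G(n,d)$ attains such a bound, since greedy algorithms tend to miss it by a linear amount.

This paper concerns two parameters for which the optimal solutions are described by induced trees. The \emph{decycling number} $\phi(G)$ is the least number of vertices whose deletion leaves a forest. The \emph{connected domination number} $\gamma_c(G)$ is the least size of a dominating set that induces a connected subgraph. We show that $\phi(\G(n,4))$ and $\gamma_c(\G(n,3))$ equal their counting bounds with probability tending to $1$ (\aas). The precise statements are Theorems~\ref{thm:decycle} and~\ref{thm:dominate}. They are deduced from limit laws for the number of extremal trees, Theorems~\ref{thm:count4} and~\ref{thm:count3}.

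The decycling number of $\G(n,d)$ was studied by Bau, Wormald and Zhou~\cite{BWZ}. They proved that random cubic graphs attain the counting bound, and asked whether the same is true for $d=4$. In that case their results place $\phi$ between $n/3$ and $0.3787n$. Better greedy algorithms were studied by Schmidt, Pfister and Zdeborov\'a~\cite{SPZ}, and the ratio $1/3$ was predicted by Guggiola and Semerjian~\cite{GS} using the cavity method.

The closest rigorous work is that of Delcourt and Postle~\cite{DP}. They proved that when $3\mid n$, the edges of $\G(n,4)$ can \aas\ be partitioned into stars with three edges. The vertices that are not centres of stars form an independent set of size $n/3$, and every component left by deleting them is unicyclic. As there are \aas\ only $o(n)$ disjoint cycles, their theorem implies $\phi=n/3+o(n)$ for such $n$. To get the exact value we must exclude all cycles, which is a global condition. The exponential part of our second moment for $d=4$ is the same as theirs, although the full expressions differ.

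For connected domination in random cubic graphs, the counting bound is $n/2-1$. Duckworth~\cite{Du} proved the upper bound $0.5854n$, and Acquaviva and Bal~\cite{AB} improved it to $0.5409n$. A cubic graph attains the counting bound exactly when it has a spanning tree with no vertex of degree $2$. Such trees are called homeomorphically irreducible, and were studied by Albertson, Berman, Hutchinson and Thomassen~\cite{ABHT}. Hoffmann-Ostenhof, Noguchi and Ozeki~\cite{HNO} showed that cubic graphs of arbitrarily high cyclic edge-connectivity can fail to have one. To our knowledge, even the asymptotic value of $\gamma_c(\G(n,3))$ was not previously known.

Our counting resembles the approach to induced subgraphs taken by Southwell and Wormald~\cite{SW}, which builds on work of Fountoulakis~\cite{Fo}. An induced subgraph is uniformly random once its degree sequence is given. One can therefore find the distribution of that sequence, and then apply a result about graphs with given degrees. In~\cite{SW} the induced degrees are approximately binomial, and the result applied is a criterion for a giant component. Here the result applied is the formula for the number of trees with given degrees. The sets we seek are exponentially rare, so we sum exactly over all induced degree sequences instead of using the typical one. As $d$ is fixed, we can do this in the pairing model.

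The main new step is Lemma~\ref{lem:two}, which carries out this summation for two overlapping sets that must both induce trees. Splitting two trees along their common forest is an idea used by Greenhill, Kwan and Wind~\cite{GKW} for spanning trees. In our setting the sum over the number of components of that forest has a closed form, and the remaining optimisations can be done by hand. We then apply the small subgraph conditioning method of Robinson and Wormald~\cite{RW}.

\section{Main results}\label{sec:results}

We first fix notation. The degree $d$ is constant, $dn$ is even, and all limits are taken as $n\to\infty$. For a vertex set $U$, we write $G[U]$ for the induced subgraph and $e(U)$ for its number of edges. The falling factorial is $(x)_r$. Let $Z_1,Z_2,\dots$ be independent Poisson variables with means $\lambda_j=(d-1)^j/(2j)$. Given numbers $\delta_j$, put
\[
W=\prod_{j\ge3}(1+\delta_j)^{Z_j}e^{-\lambda_j\delta_j}.
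\]
For both choices of $(\delta_j)$ below, this product converges to a positive limit almost surely. The counting bounds mentioned in the introduction are the following.

\begin{proposition}\label{prop:bounds}
Let $G$ have $n$ vertices. If $G$ is $4$-regular, then $\phi(G)\ge\lfloor n/3\rfloor+1$. If $G$ is cubic and connected, then $\gamma_c(G)\ge n/2-1$.
\end{proposition}
\begin{proof}
Suppose that $G$ is $4$-regular and $G-S$ is a non-empty forest. Counting its edges gives
\begin{equation}\label{eq:edges}
2n-4|S|+e(S)\le n-|S|-1,
\end{equation}
so $3|S|\ge n+1$. If $T$ is a connected dominating set in a cubic graph, then summing the degrees in $T$ gives $3|T|\ge2(|T|-1)+(n-|T|)$.
\end{proof}

\subsection{Decycling sets in 4-regular graphs}

\begin{definition}\label{def:4}
Let $d=4$, $n=3s-1$ and $t=2s-1$. A set $T$ of $t$ vertices is \emph{tight} if $G[T]$ is a tree. We write $Y$ for the number of tight sets, and set
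\[
\rho=3\cdot 2^{-4/3},\qquad \delta_j=\frac{(-1)^j-2}{3^j}.
\]
\end{definition}

For the complement $S$ of a tight set, equality holds in \eqref{eq:edges} and $e(S)=0$. So $S$ is independent.

\begin{theorem}\label{thm:count4}
Let $n\to\infty$ with $n\equiv2\pmod3$. In $\G(n,4)$, the variable $nY/\rho^n$ converges in distribution to $3\cdot2^{-11/6}e^{7/4}\,W$.
\end{theorem}

Combining this with a switching, we obtain the decycling number for every $n$.

\begin{theorem}\label{thm:decycle}
The graph $\G(n,4)$ \aas\ has an independent set of size $\lfloor n/3\rfloor+1$ whose deletion leaves a tree and at most two isolated vertices. In particular, \aas
\[
\phi(\G(n,4))=\lfloor n/3\rfloor+1 .
\]
\end{theorem}

Since forests are bipartite, this also strengthens the theorem of Shi and Wormald~\cite{ShW} that $\G(n,4)$ is \aas\ $3$-colourable. Both theorems are proved in Section~\ref{sec:four}.

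\subsection{Connected dominating sets in cubic graphs}

\begin{definition}\label{def:3}
Let $d=3$ and $t=n/2-1$. A set $T$ of $t$ vertices is \emph{tight} if $G[T]$ is a tree and every other vertex is joined to $T$ by exactly one edge. We write $Y$ for the number of tight sets, and set
\[
\rho=2/\sqrt3,\qquad \delta_j=\frac{2\cos(j\pi/3)-2}{2^j}.
\]
\end{definition}

\begin{theorem}\label{thm:count3}
In $\G(n,3)$, the variable $nY/\rho^n$ converges in distribution to $2e^{5/4}\,W$.
\end{theorem}

The edges meeting a tight set form a spanning tree in which all degrees are $1$ or $3$. This leads to our second application.

\begin{theorem}\label{thm:dominate}
The graph $\G(n,3)$ \aas\ has a spanning tree with no vertex of degree $2$. In particular, \aas\ its connected domination number is $n/2-1$, and the largest number of leaves in a spanning tree is $n/2+1$.
\end{theorem}

These two theorems are proved in Section~\ref{sec:three}.

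\subsection{Destroying the 3-core}

Let $\phi_3(G)$ be the least number of vertices whose deletion leaves no subgraph of minimum degree at least $3$. The calculation in~\cite{GS} that predicts the ratio $1/3$ above also led its authors to conjecture that $\phi_3/n$ tends to $1/6$ for $d=5$ and to $1/4$ for $d=6$. These values are again counting bounds, but they are not attained.

\begin{theorem}\label{thm:core}
We have \aas\ $\phi_3(\G(n,5))\ge0.175n-1$ and \aas\ $\phi_3(\G(n,6))\ge0.2525n-1$.
\end{theorem}

The proof, in Section~\ref{sec:core}, is elementary and independent of the other results.

\section{Trees on prescribed vertex sets}\label{sec:trees}

We use the pairing model of Bollob\'as~\cite{Bo}. Each vertex is a set of $d$ points, and one of the $(dn-1)!!$ perfect matchings of the points is chosen uniformly. Its pairs are the edges of a multigraph $G$, in which loops and double edges count as cycles. Definitions~\ref{def:4} and~\ref{def:3} apply to $G$ unchanged. Let $X_j$ be the number of cycles of length $j$. Then the $X_j$ converge jointly to the $Z_j$, and conditioning on $X_1=X_2=0$ gives $\G(n,d)$. From now on, expectations refer to the pairing model.

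Suppose that the vertices are divided into classes, and that for each point we know which class contains its partner. The pairing then splits into independent uniform matchings, one inside each class and one between each two classes. Our counts are obtained by fixing these data, counting trees with the resulting degrees, and summing.

We use two classical formulas (see~\cite{Mo}). The number of labelled trees with positive degrees $D_1,\dots,D_c$ summing to $2c-2$ is $(c-2)!/\prod_i(D_i-1)!$. If a bipartition is prescribed, with positive degrees $D_1,\dots,D_c$ and $D'_1,\dots,D'_k$ that sum to $c+k-1$ on each side, then the number is
\[
\frac{(k-1)!}{\prod_i(D_i-1)!}\cdot\frac{(c-1)!}{\prod_i(D'_i-1)!}.
\]
By a \emph{node} we mean any set of points that is treated as a single vertex. The next lemma is a standard consequence.

\begin{lemma}\label{lem:one}
\begin{enumerate}[label=(\alph*)]
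\item Take $c\ge2$ nodes of sizes $f_1,\dots,f_c$. The number of sets of $c-1$ disjoint pairs that form a tree on these nodes is $f_1\cdots f_c\,(f_1+\dots+f_c-c)_{c-2}$.
\item Take two families of $c\ge1$ and $k\ge1$ nodes, with $c+k-1$ points in each family. The number of perfect matchings between the families that form a tree is $(c-1)!\,(k-1)!$ times the product of all the node sizes.
\end{enumerate}
\end{lemma}
\begin{proof}
A tree with degrees $D_i$ can be realised by pairs in $\prod_i(f_i)_{D_i}$ ways. So these degrees contribute $(c-2)!\prod_if_i\binom{f_i-1}{D_i-1}$ in (a), and we sum by Vandermonde's identity. In (b) the degrees are the node sizes, and we multiply the bipartite formula by $\prod_iD_i!\prod_iD_i'!$.
\end{proof}

\subsection{The expected number of tight sets}

\begin{lemma}\label{lem:first}
For $d=4$ and $d=3$ respectively,
\[
\E Y=\binom nt\frac{4^t\,(2n-1)!}{(4n-1)!!}\sim3\cdot2^{-11/6}\,\frac{\rho^n}{n},
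\qquad
\E Y=\binom nt\frac{3^n\,(n-2)!\,(n+1)!!}{(3n-1)!!}\sim\frac{2\rho^n}{n}.
\]
\end{lemma}
\begin{proof}
Fix $T$. By Lemma~\ref{lem:one}(a) there are $d^t((d-1)t)!/((d-2)t+2)!$ trees on $T$, and each leaves $(d-2)t+2$ points of $T$ free.

If $d=4$, the free points are matched to the $4s=2t+2$ points outside $T$. This cancels the denominator, and $3t=2n-1$. If $d=3$, each of the $t+2$ outside vertices chooses one point, and the chosen points are matched to the free ones. Again the denominator cancels. The other $n+2$ outside points are paired among themselves. The asymptotic values follow from Stirling's formula.
\end{proof}

\begin{remark}
The same count works for any $d$. Write $H$ for entropy with natural logarithms, and put $\sigma=(d-2)/(2d-2)$ and $\tau=1/(d-1)$. The exponential rates of $\E Y$ in the two problems are
\[
H(\sigma,1-\sigma)+(1-\sigma)\log d-\tfrac d2\log2
\quad\text{and}\quad
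H(\tau,1-\tau)+\tfrac{d-2}2\log\bigl(1-\tfrac2d\bigr).
\]
The first is negative for $d\ge5$ and the second for $d\ge4$. So for larger degrees there are \aas\ no such trees.
\end{remark}

\subsection{Short cycles in the presence of a tight set}

\begin{lemma}\label{lem:cycles}
For $d\in\{3,4\}$ and fixed non-negative integers $r_1,\dots,r_J$,
\[
\frac{\E\bigl[Y\prod_j(X_j)_{r_j}\bigr]}{\E Y}\to\prod_j\bigl(\lambda_j(1+\delta_j)\bigr)^{r_j}.
\]
\end{lemma}
\begin{proof}
Fix a set $T$ of size $t$, and let $\Prb_T$ be uniform on the pairings in which $T$ is tight. By symmetry, the left side is the mean of $\prod_j(X_j)_{r_j}$ under $\Prb_T$.

Let $\Gamma$ be a bounded set of pairs that occurs in some such pairing. Suppose it has $u$ pairs inside $T$, $v$ pairs leaving $T$ and $w$ pairs outside $T$. The first kind form a forest on $T$ with $t-u$ components. Let $f_i$ be the number of points in the $i$th component that $\Gamma$ does not use. By Lemma~\ref{lem:one}(a), the forest extends to a tree using only these points in
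\[
\frac{((d-1)t-u-v)!}{((d-2)t+2-v)!}\prod_if_i
\]
ways. As in Lemma~\ref{lem:first}, matching the free points of $T$ to the outside cancels the denominator. If $d=4$ then $w=0$ and the pairing is complete. If $d=3$, each outside vertex not joined to $T$ by $\Gamma$ also chooses an unused point to be matched to $T$, and the remaining points are paired in $(n+1-2w)!!$ ways.

Dividing by the count for $\Gamma=\emptyset$ shows that $\Gamma$ occurs with probability $O(n^{-|\Gamma|})$. A union of distinct cycles that are not vertex-disjoint has more pairs than vertices. Such collections therefore contribute $O(1/n)$ to the mean.

Now let $\Gamma$ be a union of vertex-disjoint cycles. It meets $T$ in paths, and a path with $\ell$ vertices has $(d-2)\ell$ unused points. When $d=3$, an outside vertex on a cycle has only one option for its point matched to $T$, instead of three. So the probability of $\Gamma$ is asymptotic to
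\begin{equation}\label{eq:gamma}
(2n)^{-|\Gamma|}\prod_{\text{paths}}2\ell\,4^{-\ell}\quad(d=4),
\qquad
(3n)^{-|\Gamma|}\prod_{\text{paths}}\ell\quad(d=3).
\end{equation}
These expressions factorise over the cycles. It is thus enough to find the limiting mean number of cycles of one length $j$.

Give the cycle a root and a direction, which can be done in $2j$ ways, and record which positions lie in $T$. A pattern with $r$ positions outside $T$ has $(1+o(1))\,t^{j-r}(n-t)^r(d(d-1))^j$ realisations. Multiplying by \eqref{eq:gamma}, each feasible pattern has weight $\prod4\ell$ if $d=4$, and weight $\prod\ell$ if $d=3$.

For $d=4$, a feasible pattern is a cyclic sequence of blocks, each a path in $T$ followed by one outside vertex. For $d=3$, each path is followed by at least two outside vertices, and there is one further pattern, of weight $1$, with no position in $T$. If blocks have generating function $g(x)$, then the cyclic sequences of length $j$ have total weight $-j[x^j]\log(1-g(x))$. In the two cases,
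\[
1-g=1-\frac{4x^2}{(1-x)^2}=\frac{(1-3x)(1+x)}{(1-x)^2},
\qquad
1-g=1-\frac{x^3}{(1-x)^3}=\frac{(1-2x)(1-x+x^2)}{(1-x)^3}.
\]
The total weights are therefore $3^j+(-1)^j-2$ and $(2^j+2\cos(j\pi/3)-3)+1$. Dividing by $2j$ gives $\lambda_j(1+\delta_j)$ in both cases.
\end{proof}

\subsection{Two trees with a common forest}

The following lemma is the basis of both second moment calculations. In the applications, $N$ is the intersection of two tight sets, and $\cA$ and $\cB$ consist of the components induced by the two set differences.

\begin{lemma}\label{lem:two}
Let $d\ge3$, $\nu,k\ge1$ and $q\ge0$ be integers with $f:=(d-2)\nu-2k+2\ge0$. Let $N$ be a set of $\nu$ vertices with $d$ points each. Let $\cA$ and $\cB$ be families of $k$ non-empty nodes, with $k+q$ points in each family, and let $\Pi$ be the product of the $2k$ node sizes. Consider the sets of disjoint pairs such that
\begin{enumerate}[label=(\roman*)]
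\item every point of $\cA$ is paired into $N$ or $\cB$, and every point of $\cB$ is paired into $N$ or $\cA$;
\item the pairs inside $N\cup\cA$ form a tree on $N\cup\cA$, and likewise for $N\cup\cB$.
\end{enumerate}
Each of these sets leaves exactly $f$ points of $N$ unpaired, and their number is
\[
\Pi\,\frac{d^\nu}{f!}\sum_{b=1}^{\nu}\binom\nu b(d-1)^b\,\frac{(d-2)b}{q+1}\,(q+b)!\,\bigl((d-1)\nu-b-1\bigr)!.
\]
\end{lemma}
\begin{proof}
The pairs inside $N$ form a forest $F$. If it has $c$ components, then it has $(d-2)\nu+2c$ free points. By (ii), exactly $c+k-1$ of them are paired into each of $\cA$ and $\cB$, which leaves $f$.

Fix $F$, the destination of each of its free points, and the points of $\cA$ and $\cB$ that are paired into $N$. Contract the components of $F$. By Lemma~\ref{lem:one}(b), each of the two trees can be formed in $(c-1)!\,(k-1)!$ ways times the product of its degrees. The leftover points of $\cA$ and $\cB$ can be matched in $(q-c+1)!$ ways.

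We now sum over the degrees. The product of the degrees in a tree counts the ways to distinguish one of its points in each node. We choose the distinguished points first.
\begin{itemize}
\item In $\cA$ and $\cB$ there are $\Pi$ choices of distinguished points. There are then $\binom q{c-1}^2$ choices for the other points paired into $N$.
\item In each component of $F$ we choose an ordered pair of distinct free points, one for each tree. The other $(d-2)\nu$ free points are then split into classes of sizes $k-1$, $k-1$ and $f$.
\end{itemize}
Let $M(\nu,c)$ be the number of forests on $N$ with $c$ components, each carrying such an ordered pair. After cancellation, the required number is
\begin{equation}\label{eq:csum}
\Pi\,\frac{((d-2)\nu)!}{f!}\sum_{c=1}^{q+1}M(\nu,c)\frac{q!^2}{(q+1-c)!}.
\end{equation}

The exponential generating function $w(x)$ of trees with one distinguished free point satisfies $w=dx(1+w)^{d-1}$. A tree with an ordered pair of distinguished free points is decomposed along the path between them. Each vertex of the path, with its branches, contributes
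\[
y=d(d-1)x(1+w)^{d-2}=\frac{(d-1)w}{1+w}.
\]
Hence
\[
M(\nu,c)=\frac{\nu!}{c!}[x^\nu]\Bigl(\frac y{1-y}\Bigr)^c=\frac{\nu!}{c!}\sum_{b=1}^\nu\binom{b-1}{c-1}[x^\nu]y^b.
\]
By Lagrange inversion,
\[
[x^\nu]y^b=d^\nu(d-1)^b\,\frac b\nu\binom{(d-1)\nu-b-1}{\nu-b}.
\]
Substitute these into \eqref{eq:csum} and sum over $c$ first. Vandermonde's identity gives
\[
\sum_{c=1}^{q+1}\binom{b-1}{c-1}\frac{q!^2}{c!\,(q+1-c)!}=\frac{q!}{q+1}\binom{q+b}{b}=\frac{(q+b)!}{(q+1)\,b!},
\]
and the stated formula follows.
\end{proof}

\section{From moments to limit laws}

We use small subgraph conditioning in the form due to Janson, specialised to our variables $X_j$.

\begin{theorem}[{\cite[Theorem 1 and Lemma 1]{Ja}}]\label{thm:ssc}
Let $Y\ge0$ be a function of the random pairing with $\E Y>0$. Suppose that the conclusion of Lemma~\ref{lem:cycles} holds for some numbers $\delta_j\ge-1$, and that
\[
\frac{\E Y^2}{(\E Y)^2}\to\exp\Bigl(\sum_{j\ge1}\lambda_j\delta_j^2\Bigr)<\infty.
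\]
Then, jointly with $X_j\to Z_j$, the ratio $Y/\E Y$ converges in distribution to $\prod_{j\ge1}(1+\delta_j)^{Z_j}e^{-\lambda_j\delta_j}$. The limit is almost surely positive, except on the event that $Z_j>0$ for some $j$ with $\delta_j=-1$.
\end{theorem}

The second moments will be evaluated by Laplace's method.

\begin{lemma}\label{lem:laplace}
Let $\Phi$ be continuous on a compact convex polytope $K\subset\mathbb R^r$. Suppose that $\Phi<0$ except at an interior point $x^*$, where $\Phi=0$. Suppose also that $\Phi$ is smooth near $x^*$, with Hessian $-Q$ at $x^*$ for a positive definite $Q$. Let $u_n(z)\ge0$ be defined for the integer points $z$ within a bounded distance of $nK$, and assume that
\begin{enumerate}[label=(\roman*)]
\item $u_n(z)\le\exp(n\Phi(\bar z)+o(n))$ uniformly, where $\bar z$ is the point of $K$ nearest to $z/n$;
\item $u_n(z)\sim\psi(z/n)(2\pi n)^{-r/2}e^{n\Phi(z/n)}$ uniformly for $z/n$ near $x^*$, with $\psi$ continuous.
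\end{enumerate}
Then $\sum_zu_n(z)\to\psi(x^*)/\sqrt{\det Q}$. For each fixed $\varepsilon>0$, the terms with $|z/n-x^*|>\varepsilon$ contribute $o(1)$.
\end{lemma}
\begin{proof}
By (i), the terms with $|z/n-x^*|>\varepsilon$ are exponentially small, and there are polynomially many. For small $\varepsilon$, by (ii), the others form a Riemann sum in $(z-nx^*)/\sqrt n$ that is dominated by a Gaussian. It converges to the Gaussian integral.
\end{proof}

In both applications, the terms are products of factorials of affine functions of $z$, exponentials and a rational factor. All the factorials have arguments of order $n$ near $x^*$. Conditions (i) and (ii) then follow from Stirling's formula, and $\psi(x^*)$ can be found by evaluating the term at the real point $nx^*$.

To locate the maximum of $\Phi$ we use Jensen's inequality. Let $x$ and $p$ be probability vectors with $p$ positive, and let $w_i\ge0$ with $w_i>0$ whenever $x_i>0$. Then
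\begin{equation}\label{eq:jensen}
\sum_{i:\,x_i>0}x_i\log\frac{p_iw_i}{x_i}\le\log\sum_ip_iw_i .
\end{equation}
When every $w_i$ is $1$, equality holds only for $x=p$.

\section{Decycling sets in $\G(n,4)$}\label{sec:four}

In this section $d=4$. Until the final proof, $n=3s-1$ with $s\ge2$.

\subsection{The second moment}

\begin{lemma}\label{lem:exact4}
With $a=s-m$ and $\nu=t-m$,
\[
\E Y(Y-1)=\sum_{m=1}^s\sum_{b=1}^\nu
\frac{n!\,4^{n-a}\,3^b}{a!\,m!^2\,(\nu-b)!\,b!}\cdot
\frac{(3m+b)!\,(3\nu-b-1)!}{(4n-1)!!}\cdot\frac{2b}{3m+1}.
\]
The terms with a given $m$ count the ordered pairs of tight sets with exactly $a$ vertices outside both.
\end{lemma}
\begin{proof}
For distinct tight sets $T_1,T_2$, put $N=T_1\cap T_2$, $A=T_1\setminus T_2$ and $B=T_2\setminus T_1$, and let $C$ consist of the other vertices. If $|A|=|B|=m$, then $|C|=a$ and $|N|=\nu\ge1$. There are $n!/(a!\,m!^2\,\nu!)$ such partitions.

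The sets $A\cup C$ and $B\cup C$ are independent. So the points of $A$ are paired into $N\cup B$, those of $B$ into $N\cup A$, and those of $C$ into $N$. Apply Lemma~\ref{lem:two}, taking the vertices of $A$ and $B$ as the nodes. Here $k=m$, $q=3m$, $\Pi=4^{2m}$ and $f=4a$. The unpaired points of $N$ are then matched to $C$ in $f!$ ways.
\end{proof}

\begin{lemma}\label{lem:second4}
We have $\E Y^2/(\E Y)^2\to2\sqrt6$. For each fixed $\varepsilon>0$, the ordered pairs of tight sets with $|a/n-1/9|>\varepsilon$ contribute $o((\E Y)^2)$ to $\E Y^2$.
\end{lemma}
\begin{proof}
Since $\E Y\to\infty$, pairs of equal sets are negligible. We apply Lemma~\ref{lem:laplace} to the terms of Lemma~\ref{lem:exact4}, divided by $(\E Y)^2$. Write $\bar m$ and $\bar b$ for the scaled variables $m/n$ and $b/n$, and put
\[
x=\bigl(\tfrac13-\bar m,\ \bar m,\ \bar m,\ \tfrac23-\bar m-\bar b,\ \bar b\bigr),\qquad
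p=\tfrac19(1,2,2,1,3),\qquad h=3\bar m+\bar b.
\]
The polytope $K$ is given by $x\ge0$, and St irling's formula yields
\[
\Phi=\sum_ix_i\log\frac{p_i}{x_i}+h\log h+(2-h)\log(2-h).
\]

Let $\alpha=\sqrt{2-h}$, $\beta=\sqrt h$ and $w=(\alpha^4,\alpha\beta^3,\alpha\beta^3,\alpha^4,\alpha^2\beta^2)$. Then $\Phi$ is the left side of \eqref{eq:jensen}. Using $\alpha^2+\beta^2=2$, we find
\[
9\sum_ip_iw_i=2\alpha^4+4\alpha\beta^3+3\alpha^2\beta^2=9-\tfrac14(\alpha-\beta)^2(\alpha^2+2\alpha\beta+9\beta^2).
\]
So $\Phi\le0$, and equality requires $\alpha=\beta=1$ and then $x=p$. This is the point $(\bar m,\bar b)=(2/9,1/3)$, at which $a/n\to1/9$.

In increments $(y,z)$ of $(\bar m,\bar b)$, the quadratic form of $Q$ is
\[
18y^2+9(y+z)^2+3z^2-2(3y+z)^2=9y^2+6yz+10z^2 .
\]
It is positive definite, with determinant $81$. At $(m,b)=(2n/9,n/3)$, the three factors in Lemma~\ref{lem:exact4} are asymptotic to
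\[
3^{9/2}2^{-5/3}(2\pi n)^{-2}\,9^n2^{4n/3},\qquad
2^{-1/2}(2\pi n)\,n^{-2}\,16^{-n},\qquad 1.
\]
Dividing their product by $(\E Y)^2\sim9\cdot2^{-11/3}n^{-2}\rho^{2n}$ gives $\psi(x^*)=18\sqrt6$. The limit is therefore $18\sqrt6/9=2\sqrt6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count4}]
We have
\[
\sum_{j\ge1}\lambda_j\delta_j^2=\sum_{j\ge1}\frac{5-4(-1)^j}{2j\,3^j}=\tfrac52\log\tfrac32+2\log\tfrac43=\log(2\sqrt6).
\]
By Lemmas~\ref{lem:cycles} and~\ref{lem:second4}, Theorem~\ref{thm:ssc} applies. Note that $\delta_j=-1$ only for $j=1$. After conditioning on $X_1=X_2=0$, the limit of $Y/\E Y$ is $e^{-\lambda_1\delta_1-\lambda_2\delta_2}W=e^{7/4}W$. Lemma~\ref{lem:first} gives the normalisation.
\end{proof}

\subsection{Other residues of $n$}

We first show that a few randomly chosen vertices can all be kept outside the tree.

\begin{lemma}\label{lem:avoid}
Fix $h\ge1$. In the pairing model with $n\equiv2\pmod3$, \aas\ either $G$ has a loop, or all but $o(n^h)$ of the $h$-tuples of vertices are disjoint from some tight set.
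\end{lemma}
\begin{proof}
Let $R(\mathbf v)$ be the number of tight sets disjoint from the tuple $\mathbf v$. Let $a(T_1,T_2)$ be the number of vertices outside $T_1\cup T_2$. Then
\[
\sum_{\mathbf v}R(\mathbf v)=Ys^h,\qquad\sum_{\mathbf v}R(\mathbf v)^2=\sum_{T_1,T_2}a(T_1,T_2)^h,
\]
where the last sum is over ordered pairs of tight sets. By Lemma~\ref{lem:second4},
\[
\E\sum_{T_1,T_2}\bigl|(a(T_1,T_2)/n)^h-9^{-h}\bigr|=o((\E Y)^2).
\]
Condition on $X_1=0$, whose probability is bounded away from $0$. By Theorem~\ref{thm:ssc}, $Y/\E Y$ then has an almost surely positive limit. Markov's inequality now gives \aas\ $Y>0$ and $\sum_{\mathbf v}R(\mathbf v)^2=(1+o(1))Y^2(n/9)^h$. By the Cauchy--Schwarz inequality, the number of tuples with $R(\mathbf v)>0$ is at least
\[
(1-o(1))\frac{s^{2h}}{(n/9)^h}=(1-o(1))\,n^h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decycle}]
Write $n=3s-1+2r$ with $r\in\{0,1,2\}$, so that $\lfloor n/3\rfloor+1=s+r$. The case $r=0$ follows from Theorem~\ref{thm:count4}, since $W>0$ almost surely.

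Let $r\ge1$, and let $P$ be a uniform pairing on $n$ vertices. Fix vertices $v_1,\dots,v_r$ and expose the partner of the first point of each. With probability $1-O(1/n)$, these partners lie in distinct new vertices $w_1,\dots,w_r$, and no other pair has both points among these $2r$ vertices. Condition on this event and on the exposed pairs. Number the three remaining points of each of the $2r$ vertices.

We perform the following switching. Delete all the $v_i$ and $w_i$. For each $i\le r$ and $j\le3$, pair the former partner of point $j$ of $w_i$ with the former partner of point $j$ of $v_i$, and \emph{mark} the first of these two points. The result is a pairing $P'$ on $3s-1$ vertices, with a sequence of $3r$ marked points in distinct pairs. Every such object arises from exactly one $P$. So $P'$ is uniform, and given $P'$ the marked points are within total variation distance $O(1/n)$ of independent uniform points.

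If $P$ is simple, then every loop of $P'$ contains a marked point. The probability that a marked point lies in a loop is $O(1/n)$. By Lemma~\ref{lem:avoid}, it follows that \aas\ either $P$ is not simple, or $P'$ has a tight set $T$ containing no marked point.

Suppose that the latter holds, and let $S'$ be the complement of $T$ in $P'$. Each new pair has its marked point in $S'$. As $S'$ is independent, its other point is in $T$. So $T$ induces the same tree in $P$. In $P$, the neighbours of $v_i$ are $w_i$ and vertices of $T$, while those of $w_i$ are $v_i$ and vertices of $S'$. Thus $S'\cup\{v_1,\dots,v_r\}$ is an independent set of size $s+r$. Deleting it leaves the tree and the isolated vertices $w_1,\dots,w_r$.

The probability that $P$ is simple is bounded away from $0$, so this holds \aas\ in $\G(n,4)$. The lower bound on $\phi$ is Proposition~\ref{prop:bounds}.
\end{proof}

\section{Connected dominating sets in $\G(n,3)$}\label{sec:three}

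Now let $d=3$. The argument is parallel to that of Section~\ref{sec:four}, but the set differences induce paths instead of isolated vertices.

\begin{lemma}\label{lem:exact3}
With $m=t-\nu$,
\begin{align*}
\E Y(Y-1)=o(1)+\sum_{\nu,b,k}\ &\frac{n!\,3^n\,2^{2m+b}}{(\nu-b)!\,b!\,k!^2\,(m-k)!^2\,(\nu+2-2k)!\,(2k)!}\\
&\times\frac{(2\nu-b-1)!\,(m-k+b)!\,(m+k-1)!^2\,(2\nu+3-2k)!!}{(3n-1)!!}\times\frac{4k^2b}{m-k+1},
\end{align*}
where the sum is over $1\le b\le\nu\le t-1$ and $1\le k\le\min\{m,\nu/2+1\}$.
\end{lemma}
\begin{proof}
For distinct tight sets $T_1,T_2$, define $N,A,B,C$ as in Lemma~\ref{lem:exact4}. If $|N|=\nu$, then $|A|=|B|=m\ge1$ and $|C|=\nu+2$. There are $n!/(\nu!\,m!^2\,(\nu+2)!)$ such partitions.

A vertex of $A$ lies outside $T_2$. So exactly one of its points, which we call \emph{special}, is paired into $N\cup B$. The other two are paired into $A\cup C$. As $G[A]$ is acyclic, it consists of $k$ paths for some $k\ge1$, and there are $2k$ pairs between $A$ and $C$. Special points in $B$ are defined in the same way.

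A vertex of $C$ has exactly one pair into $N\cup A$ and exactly one into $N\cup B$. So it either has one pair into each of $A$, $B$ and $C$, or has one pair into $N$ and its other two points paired inside $C$. There are $2k$ vertices of the first kind, and hence $G[B]$ also consists of $k$ paths. There are $f=\nu+2-2k$ vertices of the second kind.

Suppose that $\nu\ge1$. We apply Lemma~\ref{lem:two}, where each node is the set of special points of one path. Thus $q=m-k$, and $\Pi$ is the product of the orders of the paths. Count the choices of special points and paths in $A$, weighting each by the product of the path orders. The result is
\begin{equation}\label{eq:paths}
3^m\,\frac{2^m\,m!}{2^k\,k!}\sum_{\ell_1+\dots+\ell_k=m}\ell_1\cdots\ell_k
=3^m\,2^{m-k}\,\frac{m!}{k!}\binom{m+k-1}{2k-1},
\end{equation}
and the same holds for $B$. The pairs meeting $C$ can then be chosen in
\begin{equation}\label{eq:C}
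\binom{\nu+2}{2k}\,6^{2k}\,3^f\,(2k)!^2\,f!\,(2\nu+3-2k)!!
\end{equation}
ways. We multiply together the number of partitions, the square of \eqref{eq:paths}, the count \eqref{eq:C}, and the formula of Lemma~\ref{lem:two} without its factor $\Pi$. This gives the stated sum.

If $\nu=0$, then $k=1$ and the special points of $A$ are matched to those of $B$. There are $3^t2^{t-1}t!$ choices for each of the two paths. The contribution of this case is
\[
\frac{2\,n!\,3^n\,4^t\,t!}{(3n-1)!!}=n^{O(1)}(2/3)^{n/2}=o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:second3}
We have $\E Y^2/(\E Y)^2\to9/\sqrt7$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:laplace} to the terms of Lemma~\ref{lem:exact3}, divided by $(\E Y)^2$. Write $\bar\nu,\bar b,\bar k$ for the scaled variables, and let $\bar m=\frac12-\bar\nu$. Put
\[
x=(\bar\nu-\bar b,\ \bar b,\ \bar k,\ \bar k,\ \bar m-\bar k,\ \bar m-\bar k,\ \bar\nu-2\bar k,\ 2\bar k),
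\qquad p=\tfrac1{12}(1,2,1,1,2,2,1,2),
\]
\[
e_1=2\bar\nu-\bar b,\qquad e_2=\bar m-\bar k+\bar b,\qquad e_3=\bar m+\bar k,\qquad e_4=2\bar\nu-2\bar k.
\]
The polytope is given by $x\ge0$, and Stirling's formula yields
\[
\Phi=\sum_ix_i\log\frac{p_i}{x_i}+e_1\log(3e_1)+e_2\log(3e_2)+2e_3\log(3e_3)+\tfrac12e_4\log(3e_4).
\]

Let $\alpha,\beta,\gamma,\zeta$ be the square roots of $3e_1,3e_2,3e_3,3e_4$. They satisfy $\alpha^2+\beta^2+\gamma^2=3$ and $2\gamma^2+\zeta^2=3$. Then $\Phi$ is the left side of \eqref{eq:jensen} with
\[
w=(\alpha^3,\ \alpha\beta^2,\ \alpha\gamma^2,\ \alpha\gamma^2,\ \beta\gamma^2,\ \beta\gamma^2,\ \alpha\zeta^2,\ \gamma^2\zeta).
\]
Write $\alpha=1+\xi$ and $\gamma^2=1+\eta$, so that $\xi,\eta\ge-1$. Using $2\beta\le\beta^2+1$ and $2\zeta\le\zeta^2+1$, we obtain
\begin{align*}
12\sum_ip_iw_i&=\alpha^3+2\alpha\beta^2+3\alpha+4\beta\gamma^2+2\gamma^2\zeta\\
&\le\alpha^3+2\alpha\beta^2+3\alpha+2\gamma^2(\beta^2+1)+\gamma^2(\zeta^2+1)\\
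&=12-\bigl[(5+\xi+2\eta)\xi^2+6\xi\eta+4\eta^2\bigr].
\end{align*}
If $\xi\eta\ge0$, the bracket is at least $2\xi^2+4\eta^2$. If $\xi\eta<0$, then $5+\xi+2\eta>3$, and the bracket is at least $3(\xi+\eta)^2+\eta^2$. So $\Phi\le0$, and equality requires $\xi=\eta=0$. In that case every $w_i$ is $1$, and equality requires $x=p$. This is the point $(\bar\nu,\bar b,\bar k)=(1/4,1/6,1/12)$.

In increments $(u,y,z)$ of $(\bar\nu,\bar b,\bar k)$, the quadratic form of $Q$ is
\begin{multline*}
12(u-y)^2+6y^2+48z^2+12(u+z)^2+12(u-2z)^2\\
-3(2u-y)^2-3(y-u-z)^2-12(u-z)^2 .
\end{multline*}
Thus
\[
Q=\begin{pmatrix}9&-3&-3\\-3&12&3\\-3&3&93\end{pmatrix},
\]
which is positive definite with $\det Q=9072=36^2\cdot7$. At $(\nu,b,k)=(n/4,n/6,n/12)$, where $m=n/4-1$, the three factors in Lemma~\ref{lem:exact3} are asymptotic to
\[
72^2(2\pi n)^{-7/2}\,36^n,\qquad 9(2\pi n)^2\,n^{-4}\,27^{-n},\qquad n^2/36.
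\]
Dividing their product by $(\E Y)^2\sim4n^{-2}(4/3)^n$ gives $\psi(x^*)=324$. Since $\E Y\to\infty$, the required limit is $324/(36\sqrt7)=9/\sqrt7$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:count3} and~\ref{thm:dominate}]
From $\sum_{j\ge1}\cos(j\theta)/(j2^j)=-\frac12\log(\frac54-\cos\theta)$, we get
\[
\sum_{j\ge1}\lambda_j\delta_j^2=\sum_{j\ge1}\frac{3+\cos(2j\pi/3)-4\cos(j\pi/3)}{j\,2^j}
=3\log2-\tfrac12\log\tfrac74+2\log\tfrac34=\log\frac9{\sqrt7}.
\]
By Lemmas~\ref{lem:cycles} and~\ref{lem:second3}, Theorem~\ref{thm:ssc} applies, and here every $\delta_j$ exceeds $-1$. After conditioning on $X_1=X_2=0$, the limit of $Y/\E Y$ is $e^{-\lambda_1\delta_1-\lambda_2\delta_2}W=e^{5/4}W$. With Lemma~\ref{lem:first}, this proves Theorem~\ref{thm:count3}.

As $W>0$ almost surely, $\G(n,3)$ \aas\ has a tight set. This is a connected dominating set of size $n/2-1$. The edges meeting it form a spanning tree with $n/2+1$ leaves and no vertex of degree $2$. Proposition~\ref{prop:bounds} shows that both numbers are optimal, since the non-leaves of any spanning tree form a connected dominating set.
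\end{proof}

\section{The 3-core of $\G(n,5)$ and $\G(n,6)$}\label{sec:core}

A graph with empty $3$-core can be built one vertex at a time, each new vertex bringing at most two edges. The counting bound would require almost every vertex to bring exactly two. The early vertices cannot do so, because small sets in a random regular graph are sparse.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Fix $x\in(0,1)$. In the pairing model, the expected number of sets $U$ with $|U|=\lfloor xn\rfloor$ and $e(U)=\theta dn/2$ is at most $\exp(n\Psi(\theta)+o(n))$, uniformly in $\theta$, where
\[
\Psi(\theta)=\tfrac d2H(\theta,\,x-\theta,\,x-\theta,\,1-2x+\theta)-(d-1)H(x,1-x).
\]
This standard estimate follows by choosing $U$ and the points paired across its boundary, and applying Stirling's formula. The function $\Psi$ decreases for $\theta\ge x^2$.

For $d=5$ and $x=0.1$ we have $\Psi(0.07)<1.295-1.300<0$. For $d=6$ and $x=0.05$ we have $\Psi(0.03)<0.988-0.992<0$. So \aas\ every set $U$ of size $\lfloor xn\rfloor$ has $e(U)\le0.175n$ in the first case, and $e(U)\le0.09n$ in the second.

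Suppose that $G-S$ has empty $3$-core. We may assume that $|S|\le n/2$. Order the vertices of $G-S$ so that each has at most two earlier neighbours, and let $U$ consist of the first $\lfloor xn\rfloor$. Counting the edges of $G-S$ gives
\[
\tfrac d2n-d|S|\le e(U)+2(n-|S|-|U|).
\]
For $d=5$ this yields $3|S|\ge0.525n-2$, and for $d=6$ it yields $4|S|\ge1.01n-2$. The theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} S. Acquaviva and D. Bal, Full degree spanning trees in random regular graphs, \emph{Discrete Appl. Math.} (2024).
\bibitem{ABHT} M. O. Albertson, D. M. Berman, J. P. Hutchinson and C. Thomassen, Graphs with homeomorphically irreducible spanning trees, \emph{J. Graph Theory} 14 (1990), 247--258.
\bibitem{BWZ} S. Bau, N. C. Wormald and S. Zhou, Decycling numbers of random regular graphs, \emph{Random Structures Algorithms} 21 (2002), 397--413.
\bibitem{Bo} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, \emph{European J. Combin.} 1 (1980), 311--316.
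\bibitem{DP} M. Delcourt and L. Postle, Random 4-regular graphs have 3-star decompositions asymptotically almost surely, \emph{European J. Combin.} 72 (2018), 97--111.
\bibitem{Du} W. Duckworth, Minimum connected dominating sets of random cubic graphs, \emph{Electron. J. Combin.} 9 (2002), R7.
\bibitem{Fo} N. Fountoulakis, Percolation on sparse random graphs with given degree sequence, \emph{Internet Math.} 4 (2007), 329--356.
\bibitem{GKW} C. Greenhill, M. Kwan and D. Wind, On the number of spanning trees in random regular graphs, \emph{Electron. J. Combin.} 21 (2014), P1.45.
\bibitem{GS} A. Guggiola and G. Semerjian, Minimal contagious sets in random regular graphs, \emph{J. Stat. Phys.} 158 (2015), 300--358.
\bibitem{HNO} A. Hoffmann-Ostenhof, K. Noguchi and K. Ozeki, On homeomorphically irreducible spanning trees in cubic graphs, \emph{J. Graph Theory} 89 (2018), 93--100.
\bibitem{Ja} S. Janson, Random regular graphs: asymptotic distributions and contiguity, \emph{Combin. Probab. Comput.} 4 (1995), 369--405.
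\bibitem{Mo} J. W. Moon, \emph{Counting Labelled Trees}, Canadian Mathematical Monographs 1, 1970.
\bibitem{RW} R. W. Robinson and N. C. Wormald, Almost all cubic graphs are Hamiltonian, \emph{Random Structures Algorithms} 3 (1992), 117--125.
\bibitem{SPZ} C. Schmidt, H. D. Pfister and L. Zdeborov\'a, Minimal sets to destroy the $k$-core in random networks, \emph{Phys. Rev. E} 99 (2019), 022310.
\bibitem{ShW} L. Shi and N. Wormald, Colouring random 4-regular graphs, \emph{Combin. Probab. Comput.} 16 (2007), 309--344.
\bibitem{SW} A. Southwell and N. Wormald, Large induced subgraphs of random graphs with given degree sequences, arXiv preprint, March 2023.
\end{thebibliography}

\end{document}
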